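\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\hei}{\mathsf{h}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\title[Pseudo-Anosov orbit spaces via counting]
{A short proof of the characterization of pseudo-Anosov orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

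\begin{abstract}
Mann and Taylor characterized the actions on bifoliated planes that come from transitive pseudo-Anosov flows on closed orientable $3$-manifolds. We give a direct proof of their theorem, in which the time along an orbit is defined by a weighted count of charts in the plane. No branched covers, veering triangulations, or earlier reconstruction theorems are used. The proof also applies to nontransitive flows and to nonorientable manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{bifoliated plane} we mean a plane $\PP$ carrying a horizontal foliation $\FF^h$ and a vertical foliation $\FF^v$, transverse to each other, with prong singularities allowed. Groups will always act on $\PP$ by homeomorphisms that preserve each foliation. Precise definitions are collected in Section~\ref{sec:prelim}.

A pseudo-Anosov flow on a closed $3$-manifold $M$ gives such an action: $\pi_1(M)$ acts on the \emph{orbit space} of the flow lifted to the universal cover \cite{Bar95,Fen94,FM01}. It is natural to ask which actions arise in this way. Barthelm\'e--Fenley--Mann \cite{BFM25} and Baik--Wu--Zhao \cite{BWZ24} built flows from actions that preserve an orientation of the leaves, a hypothesis that rules out odd prongs. B\'eguin--Iakovoglou \cite{BI26} treated orientation-preserving actions on nonsingular planes with a strong Markovian family. Odd prongs were first handled by Mann and Taylor, who proved the following for planes without infinite product regions.

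\begin{theorem}[{\cite[Theorem 1.1]{MT26}}]\label{th:MT}
For an action of a group $G$ on a bifoliated plane $\PP$, the following are equivalent.
\begin{enumerate}
\item The action is equivariantly isomorphic to the orbit space action of a transitive pseudo-Anosov flow on a closed oriented $3$-manifold with fundamental group $G$.
\item The group $G$ is torsion-free, and the action has a dense orbit, preserves an orientation of $\PP$, and satisfies the closing property, uniform hyperbolicity of fixed points, and the finite rectangle condition.
\end{enumerate}
\end{theorem}

Their proof passes to a branched cover on which the leaves can be oriented, builds a flow there using \cite{BFM25}, and shows that its manifold is compact. That flow is used to produce a veering triangulation for the original action. A second flow is obtained by Dehn filling and a theorem of Agol--Tsang \cite{AT24}, and finally its orbit space is identified with $\PP$.

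Here we instead write down an action of $G$ on $\PP\times\RR$. The quotient is the manifold, translation in $\RR$ is the flow, and the orbit space is $\PP$ by construction. Dense orbits, orientations, and product regions play no role, so we obtain a more general statement.

\begin{theorem}\label{th:main}
An action of a torsion-free group $G$ on a bifoliated plane $\PP$ is equivariantly isomorphic to the orbit space action of a pseudo-Anosov flow on a closed $3$-manifold $M$ with $\pi_1(M)=G$ if and only if it has
\begin{itemize}
\item the closing property,
\item uniformly hyperbolic fixed points, and
\item the finite rectangle condition.
\end{itemize}
In that case $M$ is orientable exactly when $G$ preserves an orientation of $\PP$, and the flow is transitive exactly when $G$ has a dense orbit in $\PP$.
\end{theorem}

A closed manifold with a pseudo-Anosov flow is covered by $\RR^3$, so its fundamental group is torsion-free. Thus Theorem~\ref{th:main} contains Theorem~\ref{th:MT}. As in \cite{BFM25}, pseudo-Anosov flows are understood in the topological sense. Transitive ones are orbit equivalent to smooth ones \cite{Sha21,AT24}, so the distinction does not affect Theorem~\ref{th:MT}.

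\subsection{Outline and strategy of proof}
Cover $\PP$ by the $G$-translates of finitely many charts, and attach a bump function $\rho_\gamma$ to each chart $\gamma$. In Section~\ref{sec:order} we show that, with finitely many exceptions up to the action, when two charts overlap one is much narrower and taller than the other. Write $\alpha<\beta$ if $\beta$ is narrower and taller than $\alpha$. Thinking of the charts as local sections of the flow we are looking for, we declare the time from $\alpha$ to $\beta$ along the orbit $x$ to be
\begin{equation}\label{eq:tau}
\tau_{\alpha\beta}(x)=\sum_\gamma \rho_\gamma(x)\bigl([\gamma<\beta]-[\gamma<\alpha]\bigr),
\end{equation}
where a bracket is $1$ if the relation holds and $0$ if not. This is a weighted count of the charts between $\alpha$ and $\beta$. It is visibly invariant and additive, and it makes no reference to a direction along the leaves. In Section~\ref{sec:flow} we check that it defines a proper cocompact action on $\PP\times\RR$ and that the resulting flow is expansive, hence pseudo-Anosov. Section~\ref{sec:converse} proves the reverse implication. The results we quote are the basic facts listed in Sections~\ref{sec:planes} and~\ref{sec:flows}.

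Several ideas are borrowed. Using the closing property to produce nested rectangles, to which uniform hyperbolicity then applies, is the mechanism of \cite[Section 4]{BFM25}; Lemmas~\ref{lem:collapse} and~\ref{lem:thin} adapt it. Both \cite{BFM25} and \cite{MT26} also recognize their flows through expansivity. Towers of rectangles through a point, and the use of Markov partitions in the reverse implication, come from \cite[Section 3]{MT26}. Building a flow from a cocycle is familiar from hyperbolic groups \cite{Min05}, and Nekrashevych's Smale quasi-flows \cite{Nek15} are a related coarse notion. Formula \eqref{eq:tau} is a weighted form of the usual relative index of two sets with finite symmetric difference.

\section{Dynamics on bifoliated planes}\label{sec:prelim}

In this section we fix notation, define the three conditions, and record what we need about flows.

\subsection{Rectangles and polygons}\label{sec:planes}
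Near each point $x$, the foliations of a bifoliated plane are modeled on the pullback of the coordinate foliations of $\mathbb C$ by $z\mapsto z^{k/2}$, for some $k\geq2$. The point is \emph{singular} if $k\geq 3$, and each leaf contains at most one singular point. We write $\FF^h(X)$ and $\FF^v(X)$ for the unions of the horizontal and of the vertical leaves that meet a set $X$. The following facts are standard; see \cite[Section 2.1]{BM25}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A leaf is a properly embedded line, or a properly embedded star of rays issuing from a singular point. The two leaves through $x$ cut $\PP$ into $2k$ \emph{sectors}, arranged as in the local model. In particular, different local sides of a leaf lie in different components of its complement.
\item\label{P2} A horizontal leaf and a vertical leaf meet at most once.
\end{enumerate}
We fix a Euclidean metric on $\PP$, used only to say that a set is small.

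A \emph{rectangle} is a subset isomorphic, with its foliations, to $[0,1]^2$. It may have singular points on its boundary. By \ref{P2}, a leaf meets a rectangle in at most one segment.

Each point $x$ has arbitrarily small neighborhoods made of $2k$ foliated squares $[0,3]^2$ glued cyclically around $x$. Given one, let $B(r)$ be the union of the subsquares $[0,r]^2$, which we call its \emph{quadrants}. We call $B=B(2)$, with these coordinates, a \emph{polygon} with \emph{center} $x$ and \emph{core} $K=B(1)$. Its \emph{axes} $\Lambda^h=B\cap\FF^h(x)$ and $\Lambda^v=B\cap \FF^v(x)$ are metric trees, each with $k$ legs of length $2$. Sliding along vertical and horizontal leaves gives projections
\[
\xi\colon B\to\Lambda^h,\qquad \eta\colon B\to\Lambda^v .
\]
By \ref{P2}, the fibers through $z\in B$ are the \emph{plaques} $\FF^v_B(z)=\FF^v(z)\cap B$ and $\FF^h_B(z)=\FF^h(z)\cap B$. Each is an arc or a star. Since $(\xi,\eta)$ embeds the compact set $B$, a subset of a horizontal plaque is small in $\PP$ if and only if its $\xi$-image is small, uniformly over plaques.

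For a leg $r$ of $\Lambda^h$, let $W_r$ be the component of $\PP\ssm\FF^v(x)$ containing $r\ssm\{x\}$. For a leg $r'$ of $\Lambda^v$, define $W_{r'}$ in the same way using $\FF^h(x)$. By \ref{P1}, the sets $W_r$ and $W_{r'}$ are disjoint unless $r$ and $r'$ are \emph{adjacent}, meaning that they bound a common quadrant.

\begin{lemma}[Convexity]\label{lem:convex}
Let $B$ be a polygon or a rectangle.
\begin{enumerate}
\item $\FF^h(B)\cap\FF^v(B)=B$.
\item If $X$ is connected, then $\FF^v(X)$ meets the horizontal axis of $B$ (a horizontal side, if $B$ is a rectangle) in a connected set. The same holds with the foliations exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertical and a horizontal leaf that both meet $B$ either cross in $B$, or lie in disjoint sets $W_r$ and $W_{r'}$. With \ref{P2} this gives (1). For (2), if $c$ lies between $a$ and $b$ on the axis, then $\FF^v(c)$ separates $\FF^v(a)$ from $\FF^v(b)$.
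\end{proof}

The \emph{width} and \emph{height} of a set $X$, as seen from a polygon $B$, are
\[
\wid_B(X)=\diam\bigl(\Lambda^h\cap\FF^v(X)\bigr),\qquad
\hei_B(X)=\diam\bigl(\Lambda^v\cap\FF^h(X)\bigr),
\]
measured in the axes, with $\diam\emptyset=0$. Note that $\diam\xi(B\cap X)\leq \wid_B(X)$ and $\diam\eta(B\cap X)\leq \hei_B(X)$.

\subsection{The three conditions}
These are the definitions of \cite[Section 2.2]{MT26}. A rectangle $R'$ is \emph{above} a rectangle $R$, and $R$ is \emph{below} $R'$, if
\[
\FF^v(R')\subsetneq\FF^v(R)\quad\text{and}\quad \FF^h(R)\subsetneq\FF^h(R').
\]
By \ref{P2}, at a common point the horizontal segment of $R'$ then lies in that of $R$, and the vertical segment of $R$ lies in that of $R'$.

\begin{definition}[Closing property]
Every $x\in\PP$ has neighborhood bases $V_i\subset U_i$ as follows, where $L=\FF^h(x)\cup\FF^v(x)$. For $x$ nonsingular, any $g$ with $gV_i\cap V_i\neq\emptyset$ has a fixed point in $U_i$. For $x$ singular and $C$ a component of $V_i\ssm L$, any $g$ with $gC\cap C\neq\emptyset$ fixes $x$, or a point of the component of $U_i\ssm L$ containing $C$, or a point of an adjacent component.
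\end{definition}

\begin{definition}[Uniformly hyperbolic fixed points]
Whenever $g\neq1$ fixes a point, it topologically contracts one leaf through that point and expands the other. Moreover, if $R$ is a rectangle and each $g_{n+1}R$ is above $g_nR$, then $\bigcap_n\FF^v(g_nR)$ is one leaf; if each $g_{n+1}R$ is below $g_nR$, then $\bigcap_n\FF^h(g_nR)$ is one leaf.
\end{definition}

\begin{definition}[Finite rectangle condition]
There is a finite family $\mc R$ of rectangles whose translates cover $\PP$, such that each $R\in\mc R$ is covered by finitely many translates of members of $\mc R$ that are above $R$, and also by finitely many that are below $R$.
\end{definition}

\begin{lemma}\label{lem:compare}
Assume that fixed points are uniformly hyperbolic. Let $g\neq1$ fix a point $p$ of a rectangle $R$ and preserve a sector at $p$. Then $gR$ is above $R$ if $g$ contracts $\FF^h(p)$, and below $R$ if $g$ contracts $\FF^v(p)$.
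\end{lemma}

\begin{proof}
A singular point on either leaf through $p$ is fixed by $g$, so it equals $p$. Thus both leaves are unions of rays from $p$. Since $g$ preserves a sector and each foliation, it preserves every ray. So $g$ maps one of the two segments of $R$ through $p$ strictly into itself, and $g^{-1}$ does so for the other. Now take saturations.
\end{proof}

\subsection{Pseudo-Anosov flows}\label{sec:flows}
We use the definition in \cite[Section 1.1]{BM25}. Give $M$ a Riemannian metric and lift it to the universal cover $\widetilde M$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The orbit space of a pseudo-Anosov flow is a bifoliated plane $\PP$, with stable foliation $\FF^v$ and unstable foliation $\FF^h$. One can identify $\widetilde M$ with $\PP\times\RR$ so that the lifted flow is translation in $\RR$. See \cite{Bar95,Fen94,FM01} and \cite[Chapter 1]{BM25}.
\item\label{F2} Let $d_t(x,y)$ be the distance in $\widetilde M$ from $(x,t)$ to the orbit $\{y\}\times\RR$. If $y\in\FF^v(x)$, then $d_t(x,y)\to0$ as $t\to+\infty$. For each $\eps>0$ there is $\delta>0$ such that, for all such pairs, $d_t(x,y)<\delta$ implies $d_{t'}(x,y)<\eps$ for all $t'\geq t$. The same holds for $\FF^h$ in backward time. (This is the convergence axiom of the definition, read in $\widetilde M$, where a leaf meets a small flow box in only one sheet.)
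\item\label{F3} A flow $\varphi$ is \emph{expansive} \cite{BW72} if for each $\eps>0$ there is $\delta>0$ with the following property: if $\sigma\colon\RR\to\RR$ is continuous, $\sigma(0)=0$, and $d(\varphi^tp,\varphi^{\sigma(t)}q)<\delta$ for all $t$, then $q=\varphi^sp$ for some $|s|<\eps$. An expansive flow without fixed points on a closed $3$-manifold is pseudo-Anosov \cite{IM90,Pat93}.
\item\label{F4} A pseudo-Anosov flow has a Markov partition \cite{Rat73,Bru95,Iak25}. This is a finite family of disjoint transverse rectangles meeting every orbit segment of some fixed length, with the following property. Each rectangle is a finite union of strips of full stable length, and the first return map, extended continuously from the interior of such a strip, takes it onto a strip of full unstable length in a rectangle of the family. The inverse map has the same property with stable and unstable exchanged.
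\end{enumerate}
We use \ref{F4} only for the reverse implication.

\section{Comparing charts}\label{sec:order}

In this section and the next, $G$ is torsion-free and acts on $\PP$ satisfying the three conditions. Our goal here is to define the relation $<$ and establish its properties.

\subsection{Overlaps are thin}
We first show that an open set cannot be squeezed into a polygon in infinitely many ways.

\begin{lemma}\label{lem:collapse}
If $B$ is a polygon and $D$ has nonempty interior, then $gD\subset B$ for only finitely many $g\in G$.
\end{lemma}

\begin{proof}
Suppose that $g_nD\subset B$ for distinct $g_n$. We are free to pass to subsequences and to shrink $D$, which we take to be a rectangle. Cut $D$ into a $2\times2$ grid. Each of the two leaves through the center of $B$ meets $g_nD$ in at most one segment, so the image of one of the four open cells misses both. Hence we may assume that all $g_nD$ lie in the interior of one quadrant $Q$ of $B$. We may also assume that the maps $g_n\colon D\to Q$ all have the same effect on the horizontal direction and on the vertical direction, and that $g_nz\to y\in Q$ for some $z\in D$.

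For $m<n$, the element $u=g_ng_m^{-1}\neq 1$ takes $g_mz$ to $g_nz$. Apply the closing property at $y$. After discarding finitely many terms, each such $u$ fixes a point $p$ in one of at most two rectangles $R\supset Q$. Namely, $R=B(3)$ if the center of $B$ is nonsingular, and otherwise $R$ is the union of the quadrant of $B(3)$ containing $Q$ with one of the two adjacent quadrants. Indeed, if $y$ is nonsingular then one of these rectangles is a neighborhood of $y$. If $y$ is singular then it is the center, and the singular clause applies because the points $g_nz$ approach it within the interior of $Q$.

By Lemma~\ref{lem:convex}, the set $A=R\cap u^{-1}R$ is a product of two intervals in the coordinates of $R$. It contains $p$ and $g_mD$. The map $u\colon A\to R$ is a product of two monotone maps, and both are increasing because they are so on $g_mD$. Therefore $u$ preserves a sector at $p$, and by Lemma~\ref{lem:compare}, $uR$ is above or below $R$.

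By Ramsey's theorem, we may assume that neither $R$ nor this alternative depends on the pair $m<n$. Applying $g_n^{-1}$, we find that $g_m^{-1}R$ is always above, or always below, $g_n^{-1}R$. All of these rectangles contain $D$, which contradicts uniform hyperbolicity.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $B,B'$ be polygons and let $\eps>0$. Only finitely many $g\in G$ satisfy both $\wid_{B'}(gB)\geq\eps$ and $\hei_{B'}(gB)\geq\eps$.
\end{lemma}

\begin{proof}
Suppose that distinct elements $g_n$ satisfy both inequalities, and let $s$ be the center of $B'$. By Lemma~\ref{lem:convex}(2), after passing to a subsequence there are fixed nondegenerate arcs $I$ and $J$, lying in a horizontal leg $r$ and a vertical leg $r'$ of $B'$ and avoiding $s$, such that
\[
I\subset\FF^v(g_nB)\quad\text{and}\quad J\subset\FF^h(g_nB)\qquad\text{for all }n.
\]
If $r$ and $r'$ are adjacent, then $D=\FF^v(I)\cap\FF^h(J)$ is a rectangle. It lies in every $g_nB$ by Lemma~\ref{lem:convex}(1), contradicting Lemma~\ref{lem:collapse}.

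Otherwise $s$ is singular, and the connected set $g_nB$ meets both of the disjoint open sets $W_r$ and $W_{r'}$. It therefore meets both of their frontiers, hence both leaves through $s$, and so it contains $s$. Thus $g_n^{-1}s$ is a singular point of $B$, necessarily its center $x$. We may assume that all $g_n$ induce the same bijection from the sectors at $x$ to the sectors at $s$. By Ramsey's theorem, we may also assume that the elements $g_m^{-1}g_n$ with $m<n$ all contract the same leaf through $x$. Say it is $\FF^h(x)$; the other case is symmetric, with $J$ in place of $I$.

By Lemma~\ref{lem:compare}, $g_nQ$ is above $g_mQ$ for every quadrant $Q$ of $B$ and all $m<n$. By uniform hyperbolicity, the sets $\FF^v(g_nQ)$ decrease to the single leaf $\FF^v(s)$. There are finitely many quadrants, so $\bigcap_n\FF^v(g_nB)=\FF^v(s)$. But this intersection contains $I$, a contradiction.
\end{proof}

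\subsection{Narrower and taller}
Let $\mc R$ be given by the finite rectangle condition. Choose polygons $B_1,\dots,B_N$ and continuous functions $\rho_i\colon\PP\to[0,1]$, supported in the interiors of the cores $K_i$, so that at each point of the compact set $\bigcup_{R\in\mc R}R$ some $\rho_i$ equals $1$.

A \emph{chart} is a pair $\alpha=(g,i)\in G\times\{1,\dots,N\}$. It has a polygon $B_\alpha=gB_i$, with coordinates $\xi_\alpha,\eta_\alpha$ transported by $g$, a core $K_\alpha=gK_i$, and a bump function $\rho_\alpha=\rho_i\circ g^{-1}$. The group acts freely on charts with finitely many orbits, and the interiors of the cores cover $\PP$. We abbreviate $\wid_{B_\alpha}(B_\beta)$ to $\wid_\alpha(\beta)$, and similarly for heights and plaques. Two charts are \emph{neighbors} if their cores meet. \emph{Almost all} means all but finitely many.

\begin{definition}
We write $\alpha<\beta$ if $\alpha$ and $\beta$ are neighbors, $\wid_\alpha(\beta)<1$, and $\hei_\beta(\alpha)<1$. Two charts are \emph{comparable} if $\alpha<\beta$ or $\beta<\alpha$.
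\end{definition}

This relation is $G$-invariant, and exchanging the two foliations reverses it. We do not claim that it is transitive.

\begin{proposition}\label{prop:order}
Let $\alpha$ and $\beta$ be charts.
\begin{enumerate}
\item If $\alpha<\beta$ and $x\in K_\alpha\cap K_\beta$, then $\FF^h_\beta(x)\subsetneq\FF^h_\alpha(x)$. Hence $<$ has no cycles among charts whose cores share a point.
\item Almost all neighbors $\gamma$ of $\alpha$ are comparable with $\alpha$. As $\gamma$ runs through distinct charts with $\alpha<\gamma$, both $\wid_\alpha(\gamma)$ and $\hei_\gamma(\alpha)$ tend to $0$. As it runs through distinct charts with $\gamma<\alpha$, both $\wid_\gamma(\alpha)$ and $\hei_\alpha(\gamma)$ tend to $0$.
\item Almost all $\gamma$ whose core meets $K_\alpha\cap K_\beta$ satisfy either $\alpha<\gamma$ and $\beta<\gamma$, or $\gamma<\alpha$ and $\gamma<\beta$.
\end{enumerate}
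\end{proposition}

\begin{proof}
The basic observation is that a horizontal path in a polygon from its core to its boundary has $\xi$-image of diameter at least $1$.

(1) Since $\wid_\alpha(\beta)<1$, the plaque $\FF^h_\beta(x)$ cannot reach $\partial B_\alpha$, whereas $\FF^h_\alpha(x)$ does.

(2) Follow a horizontal ray from a point of $K_\alpha\cap K_\gamma$ until it first reaches the boundary of one of the two polygons. This shows that $\wid_\alpha(\gamma)$ and $\wid_\gamma(\alpha)$ are not both less than $1$. The same holds for heights. Now fix $0<\eps\leq1$. By Lemma~\ref{lem:thin}, for almost all $\gamma$ one of $\wid_\alpha(\gamma),\hei_\alpha(\gamma)$ is less than $\eps$, and so is one of $\wid_\gamma(\alpha),\hei_\gamma(\alpha)$. One of these two small numbers must be a width and the other a height. So either
\[
\wid_\alpha(\gamma),\ \hei_\gamma(\alpha)<\eps
\qquad\text{or}\qquad
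\wid_\gamma(\alpha),\ \hei_\alpha(\gamma)<\eps .
\]
In the first case $\alpha<\gamma$ and in the second $\gamma<\alpha$. These exclude each other by (1).

(3) Almost all such $\gamma$ are comparable with both $\alpha$ and $\beta$. Suppose that $\beta<\gamma<\alpha$ and that $x$ lies in all three cores. Then $\FF^h_\alpha(x)\subset\FF^h_\gamma(x)\subset\FF^h_\beta(x)$, so $\diam\xi_\beta(\FF^h_\alpha(x))\leq\wid_\beta(\gamma)$. If this happened for infinitely many $\gamma$, then by (2) the polygon $B_\alpha$ would have arbitrarily small horizontal plaques, which it does not. The case $\alpha<\gamma<\beta$ is the same.
\end{proof}

\subsection{Towers}
The finite rectangle condition supplies charts at all scales around each point.

\begin{proposition}\label{prop:tower}
There is a set $\mc E$ of pairs of charts, consisting of finitely many $G$-orbits, such that every $x\in\PP$ has a sequence of charts $(\gamma_n)_{n\in\ZZ}$ with the following properties.
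\begin{enumerate}
\item For all $n$ we have $\rho_{\gamma_n}(x)=1$ and $(\gamma_n,\gamma_{n+1})\in\mc E$, and no chart occurs infinitely often.
\item If $x\in K_\alpha$, then $\gamma_{-n}<\alpha<\gamma_n$ for all large $n$.
\end{enumerate}
\end{proposition}

We call such a sequence a \emph{tower} at $x$.

\begin{proof}
Applying the finite rectangle condition repeatedly, we find rectangles $g_nR_n\ni x$, for $n\in\ZZ$ and with $R_n\in\mc R$, each above the previous one. The elements $g_n^{-1}g_{n+1}$ lie in a finite set independent of $x$. Choose $i_n$ with $\rho_{i_n}(g_n^{-1}x)=1$ and put $\gamma_n=(g_n,i_n)$. The rectangles are distinct and $\mc R$ is finite, so (1) holds.

Let $I_n$ be the horizontal segment of $g_nR_n$ through $x$. These segments are nested. Uniform hyperbolicity, applied to a subsequence on which $R_n$ is constant, shows that they shrink to $x$ as $n\to+\infty$. So $I_n\subset\FF^h_\alpha(x)$ for large $n$.

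Suppose that $\gamma_n<\alpha$ for infinitely many $n>0$. For these $n$, Proposition~\ref{prop:order} gives $\FF^h_\alpha(x)\subset \FF^h_{\gamma_n}(x)$ and $\wid_{\gamma_n}(\alpha)\to0$. Hence $\diam g_n^{-1}\FF^h_\alpha(x)\to0$. This is impossible, because that set contains $g_n^{-1}I_n$, which crosses $R_n$ from side to side. Since $\gamma_n$ is comparable with $\alpha$ for large $n$, we conclude that $\alpha<\gamma_n$. Exchanging the foliations gives $\gamma_{-n}<\alpha$.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

In this section we prove the `if' direction of Theorem~\ref{th:main}.

\subsection{Measuring time}
For neighbors $\alpha$ and $\beta$, define $\tau_{\alpha\beta}\colon K_\alpha\cap K_\beta\to\RR$ by \eqref{eq:tau}. By Proposition~\ref{prop:order}(3), only finitely many of the summands are nonzero anywhere on $K_\alpha\cap K_\beta$, so $\tau_{\alpha\beta}$ is continuous. Directly from the formula,
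\begin{equation}\label{eq:cocycle}
\tau_{\alpha\beta}+\tau_{\beta\gamma}=\tau_{\alpha\gamma},\qquad
\tau_{\beta\alpha}=-\tau_{\alpha\beta},\qquad
\tau_{g\alpha,g\beta}(gx)=\tau_{\alpha\beta}(x)
\end{equation}
wherever the terms are defined.

\begin{lemma}\label{lem:proper}
Fix a chart $\alpha$ and $T>0$. For almost all $\beta$ with $\alpha<\beta$, we have $\tau_{\alpha\beta}>T$ on $K_\alpha\cap K_\beta$. For almost all $\beta$ with $\beta<\alpha$, we have $\tau_{\alpha\beta}<-T$ there.
\end{lemma}

\begin{proof}
Since $G$ acts freely on charts with finitely many orbits, either assertion (for all $\alpha$) says that only finitely many $G$-orbits of comparable pairs are exceptions. By \eqref{eq:cocycle} it is therefore enough to prove the first. Take distinct charts $\beta_n$ with $\alpha<\beta_n$, and points $x_n\in K_\alpha\cap K_{\beta_n}$ converging to some $x\in K_\alpha$. We must show that $\tau_{\alpha\beta_n}(x_n)\to+\infty$.

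A negative term of this sum comes from a chart $\gamma$ with $x_n\in K_\gamma$ for which $\gamma<\alpha$ holds and $\gamma<\beta_n$ fails. We cannot have $\beta_n<\gamma$ either, as that would give a cycle. So $\gamma$ is a neighbor of $\beta_n$ not comparable with it. By Proposition~\ref{prop:order}(2) and invariance, the number of such charts is bounded independently of $n$. Each contributes at least $-1$.

On the other hand, a tower at $x$ contains infinitely many charts $\gamma$ with $\alpha<\gamma$ and $\rho_\gamma(x)=1$. Fix one. Then $\rho_\gamma(x_n)\to1$, and in particular $x_n\in K_\gamma$ for large $n$. Since $\alpha<\beta_n$, Proposition~\ref{prop:order}(3) applied to the pair $\alpha,\gamma$ gives $\gamma<\beta_n$ for large $n$. So each of these infinitely many charts contributes a term tending to $1$.
\end{proof}

\subsection{A closed 3-manifold}
Choose a locally finite partition of unity $(\psi_\alpha)$ on $\PP$ with $\psi_\alpha$ supported in $\Int K_\alpha$; it need not be invariant. Define continuous functions
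\[
f_\beta=\sum_\alpha\psi_\alpha\,\tau_{\alpha\beta}\colon K_\beta\to\RR .
\]
By \eqref{eq:cocycle}, $f_\beta-f_\alpha=\tau_{\alpha\beta}$ on $K_\alpha\cap K_\beta$. It follows, again by \eqref{eq:cocycle}, that
\[
c(g,x)=f_{g\alpha}(gx)-f_\alpha(x)
\]
does not depend on the choice of a chart $\alpha$ with $x\in K_\alpha$. In particular it is continuous in $x$. Set
\begin{equation}\label{eq:action}
g(x,t)=\bigl(gx,\ t+c(g,x)\bigr).
\end{equation}
We have $c(gg',x)=c(g,g'x)+c(g',x)$, so this is an action of $G$ on $\PP\times\RR$. It commutes with translation in $\RR$, and it permutes the compact boxes
\[
S_\alpha^T=\{(x,t): x\in K_\alpha,\ |t-f_\alpha(x)|\leq T\}
\]
according to the rule $gS_\alpha^T=S_{g\alpha}^T$.

\begin{proposition}\label{prop:action}
The action \eqref{eq:action} is properly discontinuous, free, and cocompact.
\end{proposition}

\begin{proof}
Every compact set lies in a finite union of boxes $S^T_\alpha$, for some $T$. If $S_\alpha^T$ meets $gS_\beta^T$, then $|\tau_{\alpha,g\beta}|\leq2T$ at some point. By Proposition~\ref{prop:order}(2) and Lemma~\ref{lem:proper}, this happens for only finitely many $g$. So the action is properly discontinuous. Its stabilizers are finite, hence trivial.

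Let $C$ bound $|\tau_{\alpha\beta}|$ for all pairs of neighbors $(\alpha,\beta)\in\mc E$; there are finitely many up to the action. Given $x$, take a tower $(\gamma_n)$ at $x$ and put $t_n=f_{\gamma_n}(x)$. Then $|t_{n+1}-t_n|\leq C$, and Lemma~\ref{lem:proper} gives
\begin{equation}\label{eq:times}
t_n=t_0+\tau_{\gamma_0\gamma_n}(x)\longrightarrow\pm\infty\qquad\text{as }n\to\pm\infty.
\end{equation}
Hence the boxes $S^C_{\gamma_n}$ cover $\{x\}\times\RR$. There are finitely many boxes $S^C_\alpha$ up to the action, so the quotient is compact.
\end{proof}

Thus $M=(\PP\times\RR)/G$ is a closed $3$-manifold with fundamental group $G$. Translation in $\RR$ descends to a flow $\varphi$ on $M$ without fixed points, whose orbit space is $\PP$ with the given action.

\subsection{Recovering the foliations}
Like any $3$-manifold, $M$ can be smoothed. Give it a Riemannian metric, lift this to $\PP\times\RR$, and define $d_t(x,y)$ as in \ref{F2}.

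\begin{lemma}\label{lem:shadow}
There is $\delta_0>0$ with the following property. If $d_t(x,y)<\delta_0$ for all sufficiently large $t$, then $y\in\FF^v(x)$. If $d_t(x,y)<\delta_0$ for all sufficiently negative $t$, then $y\in\FF^h(x)$.
\end{lemma}

\begin{proof}
By compactness and invariance, there is $\delta_0$ such that the $\delta_0$-neighborhood of each $S^0_\alpha$ lies in $B_\alpha\times\RR$. Take a tower $(\gamma_n)$ at $x$. In the first case, \eqref{eq:times} shows that $y\in B_{\gamma_n}$ for all large $n$. Fix one such chart $\alpha$. For large $n$ we have $\alpha<\gamma_n$, and $x$ and $y$ both lie in $B_\alpha\cap B_{\gamma_n}$. So the distance from $\xi_\alpha(x)$ to $\xi_\alpha(y)$ is at most $\wid_\alpha(\gamma_n)$, which tends to $0$. Hence $y\in\FF^v(x)$. The second case is symmetric.
\end{proof}

\begin{proposition}\label{prop:pA}
The flow $\varphi$ is pseudo-Anosov, and its stable and unstable foliations project to $\FF^v$ and $\FF^h$.
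\end{proposition}

\begin{proof}
Given $\eps>0$, choose $\delta$ smaller than $\delta_0$ and than the injectivity radius of $M$. By cocompactness we may also require that $|t-t'|<\eps$ whenever $(x,t)$ and $(x,t')$ are within $\delta$ of each other. Suppose that $d(\varphi^tp,\varphi^{\sigma(t)}q)<\delta$ for all $t$, as in \ref{F3}. These two paths have lifts that remain within $\delta$, lying over points $x$ and $y$ of $\PP$. By Lemma~\ref{lem:shadow} and \ref{P2}, $x=y$. Hence $q=\varphi^sp$ with $|s|<\eps$. So $\varphi$ is expansive, and it is pseudo-Anosov by \ref{F3}.

By \ref{F2} and Lemma~\ref{lem:shadow}, each stable leaf in the orbit space lies in a vertical leaf. So each vertical leaf is a union of stable leaves. By \ref{F1} and \ref{P1}, every stable leaf contains a properly embedded line, and a vertical leaf cannot contain two disjoint such lines. Thus each vertical leaf is a single stable leaf. The same argument applies to horizontal and unstable leaves.
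\end{proof}

\section{The reverse implication}\label{sec:converse}

It remains to prove the following.

\begin{proposition}\label{prop:converse}
The orbit space action of a pseudo-Anosov flow on a closed $3$-manifold $M$ satisfies the three conditions.
\end{proposition}

By \ref{F1}, the group $G=\pi_1(M)$ acts freely and properly discontinuously on $\PP\times\RR$ by a formula of the form \eqref{eq:action}, with $c$ continuous in $x$ and $c(g^{-1},gx)=-c(g,x)$. We first restate \ref{F2} in terms of $c$.

\begin{lemma}\label{lem:contract}
Let $Z$ be a compact set of pairs $(x,y)$ with $y\in\FF^h(x)$, let $L\subset\PP$ be compact, and let $\eps>0$. There is $T$ such that $gy$ is within $\eps$ of $gx$ whenever $(x,y)\in Z$, $gx\in L$, and $c(g,x)\geq T$. The same holds for vertical pairs when $c(g,x)\leq-T$.
\end{lemma}

\begin{proof}
Choose $\eps'$ so that $z\in L$ and $d_0(z,z')<\eps'$ force $z'$ to be within $\eps$ of $z$. Let $\delta$ correspond to $\eps'$ in \ref{F2}. Each pair in $Z$ satisfies $d_t(x,y)<\delta$ for some $t$, and for fixed $t$ this is an open condition. By compactness there is $T$ such that $d_t<\eps'$ on $Z$ for all $t\leq-T$. Finally, $d_0(gx,gy)=d_{-c(g,x)}(x,y)$. The vertical case is symmetric.
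\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
\emph{Uniformly hyperbolic fixed points.}
If $g\neq1$ fixes $x$, then $c(g,x)\neq0$ and $c(g^n,x)=n\,c(g,x)$. By Lemma~\ref{lem:contract}, $g$ contracts one leaf through $x$ and $g^{-1}$ contracts the other.

Now suppose that each $g_{n+1}R$ is above $g_nR$. A horizontal leaf through the first rectangle meets all of them in nested segments $I_n$. Pick $x\in\bigcap I_n$. The $g_n$ are distinct, so $|c(g_n,g_n^{-1}x)|\to\infty$ by proper discontinuity. The vertical segments of the $g_nR$ through $x$ increase with $n$, so Lemma~\ref{lem:contract} rules out a subsequence tending to $-\infty$. The same lemma then shows that $I_n$ shrinks to $x$. Hence $\bigcap\FF^v(g_nR)=\FF^v(x)$. Descending sequences are treated symmetrically.

\smallskip
\emph{The finite rectangle condition.}
Choose a lift of each rectangle of a Markov partition. The lifts are graphs over a finite family $\mc R$ of rectangles in $\PP$, whose translates cover $\PP$. Return times are at least some $t_0>0$. Applying the Markov property $n$ times to $R\in\mc R$ gives finitely many translates $gR'$, with $R'\in\mc R$, that satisfy
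\[
\FF^v(gR')\subset\FF^v(R),\qquad\FF^h(R)\subset\FF^h(gR').
\]
Moreover, each $x\in R$ lies in one of them with $c(g,g^{-1}x)\geq nt_0-C$, where $C$ depends only on the chosen lifts. For large $n$, Lemma~\ref{lem:contract} shows that the horizontal segment of $gR'$ through $x$ is too small to cross $R$. It also shows that the $g^{-1}$-image of the vertical segment of $R$ through $x$ is too small to cross $R'$. So both inclusions are strict, and $gR'$ is above $R$. Reversing time gives the cover from below.

\smallskip
\emph{The closing property.}
Let $B$ be an arbitrarily small polygon centered at $x$, with core $K$; it will serve as $U_i$. By Lemma~\ref{lem:contract} there is $T$ such that, whenever $z,gz\in K$ and $c(g,z)\geq T$,
\begin{equation}\label{eq:closing}
g\,\FF^h_B(z)\subset B\qquad\text{and}\qquad g^{-1}\FF^v_B(gz)\subset B .
\end{equation}
Only finitely many $g$ have $|c(g,z)|<T$ for some $z\in K\cap g^{-1}K$. Choose $V=\Int B(r)\subset K$ so small that each of these either fixes $x$ or moves $V$ off itself. Suppose that $z,gz\in V$ and $gx\neq x$. Replacing $(g,z)$ by $(g^{-1},gz)$ if necessary, we have \eqref{eq:closing}.

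If $x$ is nonsingular, put $Q=B$. If $x$ is singular, we need only consider the case where $z$ and $gz$ lie in the interior of one quadrant $Q$ of $B$. We claim that both sets in \eqref{eq:closing} then lie in $Q$. The polygon $gB$ does not contain $x$, since its only singular point is $gx$. It does meet $\FF^h(x)$, since it contains $\FF^v_B(gz)$. By Lemma~\ref{lem:convex}(1) it misses $\FF^v(x)$, and therefore $g\FF^h_B(z)\subset Q$. The other inclusion is symmetric.

In either case, $g$ maps the interval of vertical leaves through $Q$ into itself, and $g^{-1}$ does the same for the horizontal leaves. So $g$ preserves a leaf of each kind, and these cross at a fixed point in $Q$. If $x$ is singular, this point is on neither leaf through $x$, since $gx\neq x$. This is the closing property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The equivalence follows from Propositions~\ref{prop:action}, \ref{prop:pA}, and~\ref{prop:converse}. For the last sentence, write $M=(\PP\times\RR)/G$ with the action \eqref{eq:action}. An element preserves orientation on $\PP\times\RR$ exactly when it does so on $\PP$. The preimage of an orbit of the flow is a set $Gx\times\RR$, which is dense exactly when $Gx$ is dense in $\PP$.
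\end{proof}

\end{document}
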